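# Exact and Optimal Confidence Limits for a Variance Component

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper considers confidence limits for the between-group variance in a normal random-effects model. The usual limits are approximate, conservative, or artificially randomized, and textbooks report that no exact limit is available. We ask whether there is a nonrandomized limit, equivariant and monotone in the two sums of squares, whose coverage equals the nominal level at every parameter value.

The answer depends on the degrees of freedom $\nu_1$ between groups and $\nu_2$ within groups. There is at most one such limit with error probability $\alpha$. There is none if $P(\chi^2_{\nu_1}>\chi^2_{\nu_2})>\alpha$. There is one if $\nu_2\ge K\nu_1^{3/2}$, where $K$ depends only on $\alpha$. It is analytic wherever it is positive, and it has exact coverage in finite samples.

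For fixed $\nu_1$ and large $\nu_2$, the associated test maximizes weighted-average power among similar tests for every weight. It is the uniformly most powerful unbiased test that the variance component does not exceed a given positive value, although the null model has no complete sufficient statistic.

## 1 Introduction

In a balanced random-effects model, the variance of the random effect is a multiple of the difference between two expected mean squares. Exact inference is routine for the error variance and for the ratio of the two variances. It is not routine for the variance component itself. Once that component is fixed at a positive value, the error variance remains as a nuisance parameter which neither invariance nor conditioning removes.

Work on this problem goes back to the fiducial solution of Fisher (1935). Tukey (1951) and Williams (1962) propose a simple interval with guaranteed, but not exact, coverage. Moriguti (1954), Welch (1956), and Bulmer (1957) derive approximations by series expansion or by matching limiting cases. Howe (1974) and Ting et al. (1990) refine them, and Weerahandi (1991) uses generalized $p$-values. Healy (1961) attains exact coverage, but only by adding artificial random variables to the data. Standard references record that no exact interval is available; see Searle, Casella, and McCulloch (1992) and Burdick and Graybill (1992). As far as we know, it has not been shown either that a monotone nonrandomized exact limit exists or that none can exist.

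The closest theory suggests a negative answer. Wijsman (1958) and Linnik (1968) describe similar tests when the sufficient statistic is incomplete. For the Behrens–Fisher problem, Shalaevskii (1963) and Linnik (1964) show that an exact critical value function cannot be too regular. We use Linnik's method of analytic continuation in the parameter to obtain an impossibility result for the variance component. It turns out to apply only when there are few replications. With enough of them, a smooth exact solution exists.

Our approach comes from Moreira and Moreira (2015), who study instrumental variable regression. They treat similarity as a family of linear boundary constraints on the test. They meet those constraints with a critical value *function* of a complete statistic, and they characterize tests that maximize weighted-average power (WAP) through the constraints' multipliers. Related uses of WAP include Chernozhukov, Hansen, and Jansson (2009), Elliott, Müller, and Watson (2015), Montiel Olea (2020), and Ketz, McCloskey, and Scherer (2025).

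In the instrumental variable model, the conditioning statistic is also sufficient under the null. The constraints then separate, one for each of its values. In our model, the within-group sum of squares is complete but not sufficient. The constraints do not separate, but they are triangular: the critical value at one point is determined by the critical values below it. This gives uniqueness. After a change of variable, the system can be solved globally by a contraction argument. A multiplier argument then shows that the solution is optimal for all weights at once.

We do not settle every pair of degrees of freedom. Our necessary and sufficient conditions leave an intermediate range open, and we do not compute numerical values for the constants.

Section 2 sets out the model. Section 3 derives the boundary condition and proves uniqueness. Section 4 gives the impossibility and existence theorems, and Section 5 establishes optimality. Section 6 lists what remains open. Proofs are collected in Appendices A to C.

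## 2 The Variance Component Model and Statistics

Consider the one-way layout
$$z_{ij}=m+u_i+v_{ij},\qquad i=1,\dots,I,\quad j=1,\dots,r,$$
where the $u_i\sim N(0,\sigma_u^2)$ and $v_{ij}\sim N(0,\sigma_v^2)$ are independent. Let $X$ and $Y$ be one half of the between-group and within-group sums of squares. Then
$$X=(\theta+\delta)G_a,\qquad Y=\theta G_b, \tag{2.1}$$
where $\theta=\sigma_v^2>0$, $\delta=r\sigma_u^2\ge0$, and $G_a,G_b$ are independent standard gamma variables with shapes $a=\nu_1/2$ and $b=\nu_2/2$. Here $\nu_1=I-1$ and $\nu_2=I(r-1)$.

We allow any positive integers $\nu_1,\nu_2$. The results therefore cover every balanced design in which the component of interest is proportional to a difference of two expected mean squares.

Fix $\alpha\in(0,1)$ and define $q$ and $c$ by
$$P(G_a>q)=\alpha,\qquad P(G_a>cG_b)=\alpha. \tag{2.2}$$
The $F$ test of $\delta=0$ rejects when $X>cY$. The Tukey–Williams lower limit for $\delta$ is
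$$L_{TW}=\max(X-cY,0)/q .$$

A *regular limit* is a function $L:(0,\infty)^2\to[0,\infty)$ that is nondecreasing in $x$, nonincreasing in $y$, and satisfies $L(tx,ty)=tL(x,y)$ for all $t>0$. For example, $L_{TW}$ is regular. A limit is *exact* if
$$P_{\theta,\delta}\big(L(X,Y)>\delta\big)=\alpha\quad\text{for all }\theta>0,\ \delta>0 .$$
A small $\alpha$ gives a lower confidence limit, and $\alpha$ near one gives an upper limit.

A test is a measurable function $\phi(x,y)\in[0,1]$. It is *similar* at $\delta_0$ if $E_{\theta,\delta_0}\phi=\alpha$ for all $\theta>0$. By rescaling, we take $\delta_0=1$ unless stated otherwise. Write $\phi_h=1\{x>h(y)\}$ for the test with critical value function $h$.

**Lemma 1.** *(a) Let $L$ be an exact regular limit and let $h(y)=\inf\{x:L(x,y)>1\}$. Then $\phi_h$ is similar, $h$ is finite and nondecreasing, $h(y)/y$ is nonincreasing, and $h(y)\ge cy$.*

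*(b) Let $h(y)=cy+q+\eta(y)$ be continuously differentiable, with $\sup|\eta|<q$, $h'>0$, and $h-yh'>0$. Suppose that $\phi_h$ is similar. Define $L$ by $x=L\,h(y/L)$ when $x>cy$, and by $L=0$ otherwise. Then $L$ is an exact regular limit.*

## 3 The Boundary Condition

It is convenient to use the rates $\kappa=1/(\theta+\delta)$ and $\lambda=1/\theta$. The joint density is
$$f_{\kappa,\lambda}(x,y)=\frac{\kappa^a\lambda^b}{\Gamma(a)\Gamma(b)}\,x^{a-1}y^{b-1}e^{-\kappa x-\lambda y}.$$
The null hypothesis $\delta=1$ is the curve
$$\kappa=1-\mu,\qquad \mu=\frac1{1+\lambda},\qquad \lambda>0. \tag{3.1}$$
On this curve, $(X,Y)$ is minimal sufficient. It is not complete, because $E(X/a-Y/b)=1$. The family of distributions of $Y$ is complete, however, and this yields one constraint for each value of $Y$.

**Proposition 1.** *For a test $\phi$, let*
$$M_n(y)=y^{b-1}\int_0^\infty\big(\phi(x,y)-\alpha\big)x^{a-1+n}e^{-x}\,dx .$$
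*The test is similar if and only if, for almost every $y>0$,*
$$M_0(y)+\sum_{n\ge1}\frac1{n!\,(n-1)!}\int_0^y(y-t)^{n-1}e^{-(y-t)}M_n(t)\,dt=0. \tag{3.2}$$

For $\phi_h$, the first term depends only on $h(y)$. The remaining terms depend only on $h(t)$ for $t<y$. Thus (3.2) is a nonlinear Volterra equation for the critical value function.

**Proposition 2.** *For any $\nu_1,\nu_2$, and $\alpha$, two exact regular limits agree almost everywhere.*

**Comment.** The existence question is whether the solution of (3.2) stays in $(0,\infty)$ for all $y$ and has the shape required by Lemma 1. Iterating (3.2) directly does not answer it, since the weight on the unknown $h(y)$ decays exponentially as $y$ grows.

## 4 Exact Confidence Limits

### 4.1 Few Replications

By (2.2), $c>1$ is equivalent to $P(\chi^2_{\nu_1}>\chi^2_{\nu_2})>\alpha$, where the two chi-square variables are independent.

**Theorem 1.** *Let $c'>1$. No similar test, randomized or not, vanishes on $\{x\le c'y\}$. In particular, if $P(\chi^2_{\nu_1}>\chi^2_{\nu_2})>\alpha$, there is no exact regular limit.*

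**Comments: 1.** When $c>1$, the theorem rules out every exact limit that equals zero whenever the $F$ test accepts. Monotonicity and equivariance are not needed for this.

**2.** The condition holds whenever $\nu_1\ge\nu_2$ and $\alpha<1/2$. With three groups it reads $2^{-\nu_2/2}>\alpha$. So three groups of at most four observations admit no exact equal-tailed 95% interval with regular endpoints.

### 4.2 Many Replications

The next theorem is our main result.

**Theorem 2.** *For each $\alpha\in(0,1)$ there is a constant $K=K(\alpha)$ with the following property. If $\nu_2\ge K\nu_1^{3/2}$, an exact regular limit $L_\alpha$ exists. It is zero on $\{x\le cy\}$. On $\{x>cy\}$ it is positive and real-analytic, and*
$$\left|\frac{L_\alpha}{L_{TW}}-1\right|\le \frac{K\nu_1^{1/2}}{\nu_2}.$$

**Corollary 1.** *For each $\alpha\in(0,1)$, after increasing $K$ if necessary, the interval $[L_{\alpha/2},L_{1-\alpha/2}]$ covers $\delta$ with probability exactly $1-\alpha$ for all $\theta>0$ and $\delta>0$.*

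**Comments: 1.** The coverage statement involves no approximation. Only the condition on the design requires $\nu_2$ to be large. In the one-way layout, $r\ge1+K\sqrt I$ suffices.

**2.** The proof is constructive. It writes $h(y)=cy+q+\eta(y)$ and obtains $\eta$ as the limit of a geometrically convergent iteration.

**3.** The main step replaces $\lambda$ by $s=\lambda+c\kappa$, the exponential rate of the null density along the line $x=cy+q$. The inverse of this change of variable has branch points at $s=c-1\pm2i\sqrt c$. They enter the right half-plane exactly when $c$ exceeds one, which is the threshold in Theorem 1.

## 5 Weighted-Average Power Tests

Fix $\delta_0>0$ and a probability weight $\Lambda$ on $\{(\theta,\delta):\delta>\delta_0\}$. The WAP problem is
$$\max_{0\le\phi\le1}\int E_{\theta,\delta}\phi\;d\Lambda(\theta,\delta)\quad\text{subject to}\quad E_{\theta,\delta_0}\phi=\alpha\ \text{ for all }\theta. \tag{5.1}$$
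In general, the solution to such a problem depends on the weight. Here it does not. Let $\phi^*=1\{L_\alpha>\delta_0\}$.

**Theorem 3.** *Fix $\nu_1$ and $\alpha$. There is a constant $K'=K'(\nu_1,\alpha)$ such that the following holds for $\nu_2\ge K'$ and every $\delta_0>0$. Let $\phi$ be any test that is similar at $\delta_0$ and differs from $\phi^*$ on a set of positive measure. Then:*

*(a) $E_{\theta,\delta}\phi^*>E_{\theta,\delta}\phi$ for all $\delta>\delta_0$ and $\theta>0$; and*

*(b) $E_{\theta,\delta}\phi^*<E_{\theta,\delta}\phi$ for all $\delta<\delta_0$ and $\theta>0$ with $\theta+\delta\ge K'\delta_0/\nu_2$.*

**Comments: 1.** By part (a), $\phi^*$ is the essentially unique solution of (5.1) for every $\Lambda$. Its power is increasing in $\delta$, and unbiased tests are similar by continuity. Hence $\phi^*$ is uniformly most powerful unbiased for $H_0:\delta\le\delta_0$ against $H_1:\delta>\delta_0$.

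**2.** It follows that $L_\alpha$ is uniformly most accurate among all exact lower limits, including randomized and irregular ones. Part (b) gives the corresponding property for upper limits, except against values $\delta_0$ larger than $\nu_2(\theta+\delta)/K'$.

**3.** Nothing is gained by letting a test depend on the grand mean $\bar z$. It is independent of $(X,Y)$ and complete for $m$ at each $(\theta,\delta)$. So if $\phi(\bar z,X,Y)$ is similar, then $\phi(t,X,Y)$ is similar for almost every $t$: apply completeness at rational $\theta$ and use continuity in $\theta$. Theorem 3 then applies for each such $t$.

## 6 Concluding Remarks

An exact monotone confidence limit for a variance component is impossible in designs with few replications and available in designs with many. When it exists, it is unique. For fixed $\nu_1$ and large $\nu_2$, it is also optimal. Choosing a critical value function to meet boundary constraints can thus give exact and optimal tests without a complete sufficient statistic.

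Three questions remain. First, we do not know whether an exact regular limit exists when $c\le1$ but $\nu_2<K\nu_1^{3/2}$. The location of the branch points suggests $c=1$ as the true boundary, but we have not proved this. Second, our proof of Theorem 3 requires $\nu_2$ to be exponentially large in $\nu_1$, which is much more than Theorem 2 requires. Third, unbalanced designs involve more than two sums of squares and are not covered here.

## Appendix A: The Boundary Condition and Impossibility

**Proof of Lemma 1.** (a) The sets $\{L>1\}$ and $\{x>h(y)\}$ differ only on the graph of $h$, so $\phi_h$ is similar. Monotonicity of $L$ in $y$ makes $h$ nondecreasing. If $L(x,y)>1$ and $t\ge1$, then $L(tx,ty)>1$. Thus $h(ty)\le th(y)$.

Since $\alpha>0$, $h$ is finite somewhere, and the two monotonicity properties make it finite everywhere. Let $c_\infty=\lim_{y\to\infty}h(y)/y=\inf_y h(y)/y$. Letting $\theta\to\infty$ in
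$$\alpha=P\big((1+\theta)G_a>h(\theta G_b)\big)$$
gives $\alpha=P(G_a>c_\infty G_b)$. So $c_\infty=c$.

(b) The map $\delta\mapsto\delta h(y/\delta)=cy+\delta\{q+\eta(y/\delta)\}$ has positive derivative and increases from $cy$ to $\infty$. Hence $L$ is well defined, and $L>\delta$ if and only if $x>\delta h(y/\delta)$. Regularity follows from this and $h'>0$. Exactness follows from similarity by rescaling. ∎

**Proof of Proposition 1.** A hat denotes the Laplace transform. Under (3.1), $e^{-\kappa x}=e^{-x}\sum_n\mu^nx^n/n!$. Similarity is therefore equivalent to
$$\sum_{n\ge0}\mu^n\,\widehat M_n(\lambda)/n!=0\quad\text{for all }\lambda>0 .$$
The sum remains finite when each $M_n$ is replaced by $|M_n|$, because $\kappa>0$. For $n\ge1$, $\mu^n$ is the transform of $t^{n-1}e^{-t}/(n-1)!$. So the sum is the transform of the left side of (3.2), and uniqueness of Laplace transforms gives the result. ∎

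**Proof of Proposition 2.** Let $h_1,h_2$ be the critical value functions from Lemma 1(a). Subtracting the two versions of (3.2) shows that (3.2) holds with $M_n$ replaced by
$$m_n(y)=y^{b-1}\int_{h_1(y)}^{h_2(y)}x^{a-1+n}e^{-x}\,dx .$$
On $(0,y_0]$, both $h_1$ and $h_2$ are bounded by some $H$, so $|m_n|\le H^n|m_0|$. Hence $|m_0(y)|\le C\int_0^y|m_0|$ almost everywhere on $(0,y_0]$. Since $m_0$ is locally integrable, Gronwall's inequality gives $m_0=0$, and so $h_1=h_2$, almost everywhere. By equivariance, the sets $\{L_1>\delta\}$ and $\{L_2>\delta\}$ agree up to a null set for every rational $\delta>0$. ∎

**Proof of Theorem 1.** Suppose $\phi$ is similar and vanishes on $\{x\le c'y\}$. Put $u=1+\lambda$, so that $\kappa=1-1/u$. For real $u>1$,
$$\iint\phi\,x^{a-1}y^{b-1}e^{-\kappa x-\lambda y}\,dx\,dy=\alpha\,\Gamma(a)\Gamma(b)\,\kappa^{-a}\lambda^{-b}. \tag{A.1}$$
Write $\kappa x+\lambda y=\kappa(x-c'y)+(\lambda+c'\kappa)y$. The left side of (A.1) is then analytic in $u$ on the open set where $\operatorname{Re}(1/u)<1$ and
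$$\operatorname{Re}(\lambda+c'\kappa)=c'-1+(\operatorname{Re}u)\big(1-c'/|u|^2\big)>0 .$$

Take $R>\sqrt{c'}$ and $0<\epsilon<1$. Follow the circle $|u|=R$ from $R$ to $iR$, then the imaginary axis to $i\epsilon$, then the circle $|u|=\epsilon$ to $-\epsilon$. Both inequalities hold along this path, which avoids $u=0$ and $u=1$. So (A.1) continues analytically to $u=-\epsilon$, where $\kappa=1+1/\epsilon$ and $\lambda=-1-\epsilon$.

As $\epsilon\downarrow0$, the modulus of the right side is of exact order $\epsilon^a$. Since $y<x$ wherever $\phi>0$, the left side is at most
$$b^{-1}\int_0^\infty x^{a+b-1}e^{-(1/\epsilon-\epsilon)x}\,dx=O(\epsilon^{a+b}).$$
This is a contradiction. The last assertion of the theorem follows from Lemma 1(a) with $c'=c$. ∎

## Appendix B: Existence

Set $\varepsilon=a^{3/2}/b$ and $\tau=(a/b)^{1/2}$. In this appendix, $C$ and all implied constants depend only on $\alpha$. We assume that $\varepsilon$ is below a small threshold that also depends only on $\alpha$. Since $a\ge1/2$, it follows that $\tau$ is small and $b$ is large.

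### B.1 The Size Distortion of the Tukey–Williams Test

Let $\gamma$ and $Q$ be the density and survival function of $G_a$, continued analytically to $\mathbb C\setminus(-\infty,0]$. Stirling's formula and the central limit theorem give, uniformly in $a\geq 1/2$,
$$q\asymp a,\qquad |q-a|\le C\sqrt a,\qquad \sup_{x>0}x\gamma(x)\le C\sqrt a,$$
and $\gamma(x)\asymp a^{-1/2}$ for $|x-q|\le\sqrt a/C$. By (2.2),
$$|Q(q)-Q(cb)|=|EQ(cG_b)-Q(cb)|\le C\sqrt a\,E|\log(G_b/b)|\le C\tau .$$
Hence $|cb-q|\le C\tau\sqrt a$ and $c\asymp a/b$.

Let $V=cG_b$ and $U=(V-q)/\sqrt a$. The Bernstein bound $P(|G_b-b|>t)\le2\exp\{-\min(t^2/b,t)/8\}$ gives
$$P(|U|>t+C\tau)\le2\exp\{-\min(t^2,\sqrt a\,t)/(C\tau^2)\}. \tag{B.1}$$
For each fixed $j$, we therefore have $E|U|^j=O(\tau^j)$. Also, $E(q/V)^j=(q/c)^j\Gamma(b-j)/\Gamma(b)=O(1)$.

Define
$$D(\mu)=E\,Q\big(q+\mu(V-q)\big)-\alpha,\qquad J(\mu)=E\,\gamma\big(q+\mu(V-q)\big),$$
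$$F(\mu)=\frac{D(\mu)}{(1-\mu)J(\mu)} .$$
Under (3.1), $P(X>cY+q)=\alpha+D(\mu)$. By (2.2), $D(0)=D(1)=0$.

Let $\mathbb D=\{1/(1+\lambda):|\arg\lambda|<3\pi/4\}$. This is the union of two bounded open discs. Each contains $(0,1)$ and has $0$ and $1$ on its boundary.

**Lemma 2.** *The function $F$ is analytic on $\mathbb D$, with $|F'|+|F''|\le C\varepsilon$ and $|F(\mu)|\le C\varepsilon|\mu|$.*

**Proof.** For $\mu\in\mathbb D$, put
$$\zeta=q+\mu(V-q)=\frac{q\lambda+V}{1+\lambda}.$$
The arguments of the numerator and the denominator both lie between $0$ and $\arg\lambda$, so $|\arg\zeta|<3\pi/4$. Because $|\lambda+t|\asymp|\lambda|+t$ for $t>0$, we also have $|\zeta|\ge\min(q,V)/C$.

Write $\zeta=q(1+\omega)$, so that $|\omega|\le C|U|/\sqrt a$. We use the identity
$$|\gamma(\zeta)|=\gamma(q)\,|1+\omega|^{a-1}e^{-q\operatorname{Re}\omega}$$
and the inequality $\log|1+\omega|\le\operatorname{Re}\omega+2\min(|\omega|^2,|\omega|)$. They give
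$$|\gamma(\zeta)|\le Ca^{-1/2}(1+q/V)\exp\{C|U|+C\min(U^2,\sqrt a|U|)\}.$$
Next, $\gamma'/\gamma=(a-1-\zeta)/\zeta$ and $\gamma''/\gamma=(\gamma'/\gamma)^2-(a-1)/\zeta^2$. Hence, for $j=0,1,2$,
$$|\gamma^{(j)}(\zeta)|\le a^{-(j+1)/2}Z,$$
where
$$Z=C(1+|U|)^2(1+q/V)^3\exp\{C|U|+C\min(U^2,\sqrt a|U|)\}.$$
By (B.1) and Hölder's inequality, $EZ^2\le C$ when $\tau$ is small.

We may therefore differentiate under the expectation. The Cauchy–Schwarz inequality gives, uniformly on $\mathbb D$,
$$D''=O(\tau^2),\quad D'''=O(\tau^3),\quad J'=O(\tau a^{-1/2}),\quad J''=O(\tau^2a^{-1/2}).$$
Since $J(0)=\gamma(q)$, we obtain $|J|\ge a^{-1/2}/C$. By Rolle's theorem, $D'$ vanishes somewhere in $(0,1)$, so $D'=O(\tau^2)$ on $\mathbb D$. Now
$$\frac{D(\mu)}{1-\mu}=-\int_0^1D'\big(1+v(\mu-1)\big)\,dv ,$$
so this ratio and its first two derivatives are $O(\tau^2)$. Thus $F$, $F'$, and $F''$ are $O(\sqrt a\,\tau^2)=O(\varepsilon)$. The last bound follows from $F(0)=0$. ∎

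### B.2 The Change of Variable

On the null curve, $s=\lambda+c\kappa$ is equivalent to $1/\mu-c\mu=p$, where $p=s+1-c$. On the sector $\Sigma=\{|\arg s|<2\pi/3\}$ we have $|p|\ge(1+|s|)/C$. Since $c$ is small,
$$\mu(s)=\frac{2/p}{1+\sqrt{1+4c/p^2}}$$
is an analytic solution on $\Sigma$, with $|\mu(s)|\le C/(1+|s|)$.

Put $\kappa(s)=1-\mu(s)$ and $\lambda(s)=1/\mu(s)-1$. Direct calculation gives
$$\lambda(s)=\frac{s}{1+c\mu},\qquad \lambda'(s)=\frac1{1+c\mu^2},\qquad \mu'(s)=-\frac{\mu^2}{1+c\mu^2}. \tag{B.2}$$
Hence $\mu(\Sigma)\subset\mathbb D$, and $\mu'$ and $\mu''$ are bounded. As $s$ runs over $(0,\infty)$, so does $\lambda(s)$.

Let $S=\{|\arg t|<\pi/12\}$.

**Lemma 3.** *Let $G$ be analytic on $\Sigma$ and real on $(0,\infty)$, with $|G(s)|\le M/|s|$ and $|G''(s)|\le M$. Then $G=\widehat k$ on $(0,\infty)$, where $k$ is analytic on $S$, real on $(0,\infty)$, and satisfies $|k(t)|\le CM(1+|t|)^{-3}$.*

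**Proof.** Laplace inversion gives $k(t)=(2\pi i)^{-1}\int e^{st}G(s)\,ds$. Take as contour the rays $\arg s=\pm5\pi/8$, $|s|\ge1/|t|$, joined by the arc of radius $1/|t|$ through the positive axis. For $t\in S$, $\operatorname{Re}(st)\le-|s||t|\sin(\pi/24)$ on the rays. So $k$ is analytic on $S$ and $|k|\le CM$. Two integrations by parts give
$$t^2k(t)=(2\pi i)^{-1}\int e^{st}G''(s)\,ds ,$$
which is at most $CM/|t|$ in modulus. ∎

By Lemma 2 and (B.2), we can apply Lemma 3 to $\mu(s)$ and to $F(\mu(s))$. We obtain kernels $k_0$ and $k_1$ with
$$\widehat k_0(s)=\mu(s),\qquad |k_0(t)|\le C(1+|t|)^{-3},$$
$$\widehat k_1(s)=F(\mu(s)),\qquad |k_1(t)|\le C\varepsilon(1+|t|)^{-3}. \tag{B.3}$$

### B.3 The Fixed Point

Let $\mathcal B$ be the real Banach algebra of functions that are analytic on $S$, real on $(0,\infty)$, and have finite norm
$$\|f\|=\sup_S|f(y)|+\sup_S\frac{(b+|y|)^2}{b}|f'(y)| .$$
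The function $\xi(y)=1/(q+cy)$ satisfies $\|\xi\|\le C/a$. Let $w(y)=y^{b-1}(q+cy)^{a-1}$, and define
$$(A_kf)(y)=\frac1{w(y)}\int_0^yk(t)\,w(y-t)f(y-t)\,dt ,$$
where the integral is taken along the line segment. The Laplace transform of $wA_kf$ is $\widehat k$ times that of $wf$.

**Lemma 4.** *If $k$ is analytic on $S$, real on $(0,\infty)$, and $|k(t)|\le M(1+|t|)^{-3}$, then $\|A_kf\|\le CM\|f\|$.*

**Proof.** Put $t=vy$ with $0<v<1$, and let $R=w(y-t)/w(y)$. This substitution shows that $A_kf$ is analytic. Since $\operatorname{Re}y>0$,
$$1-v\le\frac{|q+c(1-v)y|}{|q+cy|}\le1 .$$
Because $a\ge1/2$, it follows that $|R|\le(1-v)^{b-3/2}$. Hence $|A_kf|\le CM\|f\|$.

At fixed $t$,
$$\partial_yR=R\left[\frac{(b-1)t}{y(y-t)}+\frac{(a-1)c^2t}{(q+cy)(q+c(y-t))}\right],$$
so $|\partial_yR|\le2b\,v(1-v)^{b-5/2}/|y|$. Differentiating $A_kf$ produces no boundary term, as $w(0)=0$. Therefore
$$|(A_kf)'(y)|\le M\|f\|\int_0^1\frac1{(1+v|y|)^3}\left[2b\,v(1-v)^{b-5/2}+\frac{b|y|(1-v)^{b-3/2}}{(b+(1-v)|y|)^2}\right]dv .$$
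The first term integrates to at most $Cb\min(b^{-2},|y|^{-2})$. In the second, use $b+(1-v)|y|\ge(1-v)(b+|y|)$ and $b\ge7/2$. It integrates to at most $b/(b+|y|)^2$. ∎

**Proof of Theorem 2.** Let $h=cy+q+\eta$, where $\eta\in\mathcal B$ has small norm. Fix $s>0$ and the null parameter $(\kappa,\lambda)=(\kappa(s),\lambda(s))$. Put $\beta=\kappa^a\lambda^be^{-\kappa q}/\{\Gamma(a)\Gamma(b)\}$. Substituting $x=cy+q+z$ gives
$$P(X>cY+q)-P(X>h(Y))=\beta\int_0^\infty e^{-sy}w(y)\int_0^{\eta(y)}\big(1+z\xi(y)\big)^{a-1}e^{-\kappa z}\,dz\,dy .$$
Computing the density of $X-cY$ at $q$ in two ways gives $\kappa J(\mu)=\beta\,\widehat w(s)$. Since $\kappa=1-\mu$, we have $D(\mu)=\beta F(\mu)\widehat w(s)$. So $\phi_h$ is similar if and only if, for all $s>0$,
$$\int_0^\infty e^{-sy}w(y)\int_0^{\eta(y)}\big(1+z\xi(y)\big)^{a-1}e^{-\kappa(s)z}\,dz\,dy=F(\mu(s))\,\widehat w(s). \tag{B.4}$$

Let $B=\mathrm{Id}-A_{k_0}$. By (B.3), the transform of $wBf$ is $\kappa(s)$ times that of $wf$. Expand the inner integrand of (B.4) in powers of $z$. Then (B.4) holds provided that
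$$\eta+\mathcal N(\eta)=A_{k_1}1, \tag{B.5}$$
where
$$\mathcal N(\eta)=\sum_{\substack{i,j\ge0\\ i+j\ge1}}\binom{a-1}{i}\frac{(-1)^j}{j!\,(i+j+1)}\,B^j\big(\xi^i\eta^{\,i+j+1}\big).$$

Lemma 4 gives $\|B\|\le C$ and $\|A_{k_1}1\|\le C_1\varepsilon$, with $C_1$ depending only on $\alpha$. Moreover,
$$\Big|\binom{a-1}{i}\Big|\,\|\xi\|^i\le(1+a)^i(C/a)^i\le(3C)^i .$$
So for small $\rho$, the series converges absolutely on the ball $\|\eta\|\le\rho$. On that ball, $\mathcal N$ has Lipschitz constant at most $C\rho$, and $\mathcal N(0)=0$. Convergence in $\mathcal B$ justifies taking transforms term by term.

Take $\rho=2C_1\varepsilon$. For small $\varepsilon$, the map $\eta\mapsto A_{k_1}1-\mathcal N(\eta)$ is a contraction of this ball into itself. Its fixed point solves (B.5), so $\phi_h$ is similar, and
$$\|\eta\|\le C\varepsilon. \tag{B.6}$$

By (B.6), $|\eta|+|y\eta'|\le C\varepsilon$ and $|\eta'|\le C\varepsilon/b$ for $y>0$. Since $q\asymp a$ and $c\asymp a/b$, we get $\sup|\eta|<q$ and
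$$h'=c+\eta'>0,\qquad h-yh'=q+\eta-y\eta'>0 .$$
Lemma 1(b) now gives an exact regular limit $L_\alpha$. It is analytic on $\{x>cy\}$ by the implicit function theorem. Finally, $x-cy=L_\alpha\{q+\eta(y/L_\alpha)\}$, so $|L_\alpha/L_{TW}-1|\le C\varepsilon/a=C\sqrt a/b$. ∎

**Proof of Corollary 1.** The value of $c$ at level $\alpha/2$ exceeds its value at level $1-\alpha/2$. The corresponding values of $q$ differ, in the same direction, by at least $1/C$. By (B.6), the two critical value functions are ordered for small $\varepsilon$, so $L_{\alpha/2}\le L_{1-\alpha/2}$. The interval therefore misses $\delta$ on two disjoint events, each of probability $\alpha/2$. ∎

## Appendix C: Optimality

In this appendix, constants may depend on $a$ as well as $\alpha$, and $b$ is large. Let
$$\mathcal C=\{0\}\cup\{\sigma:|\arg\sigma|\le11\pi/24\}.$$
This cone is closed under addition. The next lemma represents $\eta$ by exponentials, which lets us use the boundary constraints with complex multipliers.

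**Lemma 5.** *Every $f\in\mathcal B$ can be written as $f(y)=\int_{\mathcal C}e^{-\sigma y}\,n(d\sigma)$ for $y>0$, where $n$ is a complex measure with total variation at most $C\|f\|$.*

**Proof.** The bound on $f'$ shows that $f$ has limits $f(0)$ and $f(\infty)$ in $S$. It also shows that
$$f_0(y)=f(y)-f(\infty)-\{f(0)-f(\infty)\}e^{-y/b}$$
satisfies $|f_0(y)|\le C\|f\|\min(|y|/b,\,b/|y|)^{1/2}$.

Rotating the path of integration to $\arg y=\pm\pi/16$ continues $\widehat f_0$ analytically to $|\arg\zeta|\le13\pi/24$, with
$$|\widehat f_0(\zeta)|\le C\|f\|\,|\zeta|^{-1}\min\big(b|\zeta|,\,1/(b|\zeta|)\big)^{1/2}.$$
We can thus move the inversion contour to the rays $\arg\zeta=\pm13\pi/24$, along which $\int|\widehat f_0|\,|d\zeta|\le C\|f\|$. Put $\sigma=-\zeta$, and add point masses at $0$ and $1/b$. ∎

**Proof of Theorem 3.** Take $\delta_0=1$, so that $\phi^*=\phi_h$. By (B.6) and Lemma 5, $\eta$ is represented by a measure of total variation at most $\epsilon=C/b$. By convolution, $\eta^j$ is represented by a measure on $\mathcal C$ of total variation at most $\epsilon^j$.

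*Step 1: a matching null parameter.* Let $(\kappa_1,\lambda_1)$ be the rates at $(\theta,\delta)$. Set
$$s=\lambda_1+c\kappa_1,\qquad \Delta=\kappa(s)-\kappa_1,\qquad z=x-cy-q .$$
Along the line $\lambda+c\kappa=s$, the quantity $1/\kappa-1/\lambda$ is strictly decreasing in $\kappa$. So $\Delta$ has the sign of $\delta-1$, and $-\kappa_1<\Delta<1$. The density $f_{\kappa_1,\lambda_1}$ is a positive multiple of $e^{\Delta z}f_{\kappa(s),\lambda(s)}$.

Define the finite signed measure
$$d\Pi=(\phi^*-\phi)f_{\kappa(s),\lambda(s)}\,dx\,dy .$$
It has total mass zero, and its density has the sign of $z-\eta(y)$ wherever it is nonzero. We must show that $\int e^{\Delta z}d\Pi$ has the sign of $\Delta$. Put
$$W=\int\min\big(1,|z-\eta(y)|\big)\,d|\Pi|>0,\qquad N=\sup_{\sigma\in\mathcal C}\Big|\int e^{-\sigma y}\,d\Pi\Big|<\infty .$$
The representation of $\eta^j$ gives
$$\Big|\int e^{-\sigma y}\eta(y)^j\,d\Pi\Big|\le\epsilon^jN\qquad(\sigma\in\mathcal C,\ j\ge1). \tag{C.1}$$

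*Step 2: the boundary constraints bound $N$ by $W$.* For $\sigma\in\mathcal C$, let $\Delta_\sigma=\kappa(s+\sigma)-\kappa(s)$. By (B.2),
$$\lambda(s+\sigma)-\lambda(s)=\sigma\{1+O(c)\},$$
which has nonnegative real part when $b$ is large. Hence $|\mu(s+\sigma)|\le\mu(s)<1$. It follows that $\operatorname{Re}\Delta_\sigma\ge0$ and $|\Delta_\sigma|\le2$. Consider
$$g_\sigma(z,y)=e^{-\sigma y-\Delta_\sigma z}=e^{\Delta_\sigma q}\exp\{-\Delta_\sigma x-(\lambda(s+\sigma)-\lambda(s))y\}.$$
For $x,y\ge0$, we have $|g_\sigma|\le e^{2q}$ and $|\partial_zg_\sigma|\le2e^{2q}$.

Both tests are similar, so
$$\iint(\phi^*-\phi)\,x^{a-1}y^{b-1}e^{-\lambda x/(1+\lambda)-\lambda y}\,dx\,dy=0$$
for $\lambda>0$, and by analyticity for $\operatorname{Re}\lambda>0$. At $\lambda=\lambda(s+\sigma)$, this says that $\int g_\sigma\,d\Pi=0$. Replacing $z$ by $\eta(y)$ changes $g_\sigma$ by at most $2e^{2q}\min(1,|z-\eta|)$. Therefore
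$$\Big|\int e^{-\sigma y-\Delta_\sigma\eta(y)}\,d\Pi\Big|\le2e^{2q}W .$$
Expanding $e^{-\Delta_\sigma\eta}$ and using (C.1) gives $N\le2e^{2q}W+(e^{2\epsilon}-1)N$. For large $b$, this yields $N\le4e^{2q}W$.

*Step 3: the sign of the power difference.* Suppose that $|\Delta|\epsilon\le1$, and write
$$\int e^{\Delta z}\,d\Pi=\int\big(e^{\Delta z}-e^{\Delta\eta}\big)\,d\Pi+\int e^{\Delta\eta}\,d\Pi .$$
The first integral has the sign of $\Delta$. Since $|\eta|\le\epsilon$,
$$|e^{\Delta z}-e^{\Delta\eta}|\ge e^{-1}\big(1-e^{-|\Delta||z-\eta|}\big)\ge\tfrac15\min(1,|\Delta|)\min(1,|z-\eta|).$$
So the first integral has modulus at least $\min(1,|\Delta|)W/5$.

Because $\Pi$ has mass zero, (C.1) and Step 2 bound the second integral by
$$(e^{|\Delta|\epsilon}-1)N\le8e^{2q}|\Delta|\epsilon\,W .$$
The first integral therefore dominates whenever
$$40\,e^{2q}\epsilon\max(1,|\Delta|)<1 ,$$
and this condition also implies $|\Delta|\epsilon\le1$.

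If $\delta>1$, then $0<\Delta<1$, and the condition holds for all large $b$. If $\delta<1$, then $|\Delta|<\kappa_1=1/(\theta+\delta)$. The condition then holds when $\nu_2\geq K'$ and $\theta+\delta\ge K'/\nu_2$, for $K'$ large enough. This proves (a) and (b). ∎
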